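\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wav}{\mathrm{wav}}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Wavelet norms beyond the regularity of the wavelet]{Wavelet norms on Besov--Sobolev spaces beyond the regularity of the wavelet}
\author{Claude}
\date{Autonomous unpublished manuscript}

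\begin{abstract}
The classical wavelet description of a function space of order $s$ uses wavelets of smoothness larger than $s$. We determine exactly when the resulting equivalence of norms survives without this assumption. Consider any multiresolution system on $\R^d$ with bounded, compactly supported generators and $N$ vanishing moments, and let $d(1/p-1)_+<s<N$. We show that its coefficients define an equivalent quasi-norm on $B^s_{p,q}$ if and only if no element of the scaling space has local $L_p$-smoothness exactly $s$. This excludes finitely many values of $s$, and at most one for Daubechies wavelets and their tensor products. We also solve the problem for $F^s_{p,q}$, where the exceptional set consists of intervals if $p<q$ and of isolated points if $q<p$. The case of the Haar system answers questions of Garrig\'os, Seeger and Ullrich.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

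This paper is concerned with the question whether the norm of a function in $B^s_{p,q}(\R^d)$ or $F^s_{p,q}(\R^d)$ can be read off from its coefficients with respect to a wavelet basis which is \emph{less regular than the function}. The standard theory \cite{Co03,Me92,Tr06} imposes two conditions on the wavelets. They need more than $s$ vanishing moments, and they need smoothness larger than $s$. The second condition is much more restrictive than the first: the Daubechies wavelet with $N$ vanishing moments has only about $0.2N$ derivatives when $N$ is large \cite[Ch.~7]{Da92}. Some smoothness is certainly needed for the wavelets to be a basis of the space. The sharp conditions for unconditionality were found by Seeger and Ullrich \cite{SU17} for the Haar system and by Srivastava \cite{Sr23} for spline wavelets.

An equivalence of norms, however, does not require the wavelets to belong to the space. Garrig\'os, Seeger and Ullrich \cite[Theorem 1.6]{GSU} proved that the Haar coefficients define an equivalent quasi-norm on $B^s_{p,q}(\R)$ for $1/p<s<1$, although no Haar function lies in that space. Results of this type for H\"older and Sobolev classes go back to Golubov \cite{Go64} and Bo\v ckarev \cite{Bo69}. The equivalence fails for $s=1/p$, $q=\infty$ \cite[Theorem 1.10]{GSU}. The remaining cases on the line $s=1/p$, the Triebel--Lizorkin spaces and higher dimensions are listed as open problems in \cite[\S1.7]{GSU}. A different way to pass the smoothness barrier is to add shifted copies of the wavelets to the system; see \cite{GSU,JK21} for the Haar system and \cite{Ha25} for Battle--Lemari\'e splines.

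We shall see that the phenomenon found in \cite{GSU} has nothing to do with the special form of the Haar function. It occurs for every compactly supported system considered below, with no oversampling, and the exceptional parameters can be described completely.

\subsection{Wavelet systems and coefficient norms}
Write $g_{j,\mu}(x)=g(2^jx-\mu)$ and $Q_{j,\mu}=2^{-j}(\mu+[0,1)^d)$ for $j\ge0$, $\mu\in\Z^d$. Let $\cP_N$ be the space of polynomials of degree less than $N$. Let $\Phi,\Psi$ be finite families of bounded, compactly supported functions on $\R^d$. Suppose that to each $\phi\in\Phi$ and $\psi\in\Psi$ there is assigned a bounded, compactly supported dual function $\tilde\phi$, $\tilde\psi$. For $f\in L_1^\loc$ put
\[
P_jf=\sum_{\phi\in\Phi}\sum_{\mu\in\Z^d}2^{jd}\inn f{\tilde\phi_{j,\mu}}\phi_{j,\mu}.
\]
We speak of a \emph{wavelet system of order} $N\ge1$ if
\begin{itemize}
\item[(W1)] the integer translates of the functions $\phi,\psi$ are biorthogonal to those of the functions $\tilde\phi,\tilde\psi$;
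\item[(W2)] $P_{j+1}f-P_jf=\sum_{\psi\in\Psi}\sum_{\mu}2^{jd}\inn f{\tilde\psi_{j,\mu}}\psi_{j,\mu}$;
\item[(W3)] $P_0\pi=\pi$ for all $\pi\in\cP_N$.
\end{itemize}
These are the usual properties of a multiresolution analysis with $N$ vanishing moments. Orthonormal and biorthogonal wavelets, non-separable wavelets and multiwavelets are all allowed. Not even continuity is assumed. The \emph{scaling space} $V_0$ consists of all locally finite sums $\sum_{\phi,\mu}c_{\phi,\mu}\phi(\cdot-\mu)$, with arbitrary coefficients.

For a sequence $u=(u_j)_{j\ge0}$ of functions on $\R^d$ let
\[
\|u\|_{b^s_{p,q}}=\Big(\sum_j\big(2^{js}\|u_j\|_p\big)^q\Big)^{1/q},\qquad
\|u\|_{f^s_{p,q}}=\Big\|\Big(\sum_j|2^{js}u_j|^q\Big)^{1/q}\Big\|_p,
\]
with the usual changes for infinite exponents. The pair $(A,a)$ stands for $(B,b)$ or $(F,f)$, and $p<\infty$ in the second case. Define
\[
W_jf(x)=\sum_{\psi\in\Psi}2^{jd}|\inn f{\tilde\psi_{j,\mu}}|,\qquad x\in Q_{j,\mu},
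\]
where for $j=0$ we add the term $\sum_{\phi}|\inn f{\tilde\phi_{0,\mu}}|$. Then
\[
\|f\|_{A^{s,\wav}_{p,q}}:=\|Wf\|_{a^s_{p,q}}
\]
is the familiar wavelet coefficient quasi-norm. Our problem is to decide when
\begin{equation}\label{equiv}
\|f\|_{A^s_{p,q}}\approx\|f\|_{A^{s,\wav}_{p,q}}\qquad\text{for all }f\in A^s_{p,q}(\R^d).
\end{equation}
Put $\tau_p=d\max\{1/p-1,0\}$. We call $(s,p,q)$ \emph{admissible} if
\begin{equation}\label{adm}
\tau_p<s<N\quad(A=B),\qquad\max\{\tau_p,\tau_q\}<s<N\quad(A=F).
\end{equation}
In this range the inequality $\gtrsim$ in \eqref{equiv} is well known (see Proposition \ref{osc}), and the issue is its converse. The answer involves the local smoothness exponents
\[
s_p(g)=\sup\{t\in\R:\chi g\in B^t_{p,\infty}\text{ for all }\chi\in C_c^\infty\}
\]
of the elements of the scaling space. We set
\[
\Sigma_p=\{s_p(g):g\in V_0\}.
\]

\subsection{Besov spaces}

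\begin{theorem}\label{thmB}
Consider a wavelet system of order $N$ on $\R^d$, and let $0<p,q\le\infty$. The set $\Sigma_p\cap(\tau_p,N)$ is finite. For $\tau_p<s<N$ the equivalence
\[
\|f\|_{B^s_{p,q}}\approx\|f\|_{B^{s,\wav}_{p,q}},\qquad f\in B^s_{p,q},
\]
holds if and only if $s\notin\Sigma_p$. If $s\in\Sigma_p$, it already fails on $C_c^\infty$.
\end{theorem}

The classical theorem covers those $s$ which lie below every point of $\Sigma_p$. Several exceptional values can occur. For Alpert's piecewise polynomial multiwavelets on $\R$ \cite{Al93}, the space $V_0$ consists of all piecewise polynomials of degree less than $N$ with integer breakpoints. The finite points of $\Sigma_p$ are then $k+1/p$, $0\le k<N$.

\subsection{Triebel--Lizorkin spaces}
The exponent $s_p(g)$ is non-increasing in $p$. The result depends on the order of $p$ and $q$.

\begin{theorem}\label{thmF}
Consider a wavelet system of order $N$ on $\R^d$. Let $0<p<\infty$, $0<q\le\infty$ and $\max\{\tau_p,\tau_q\}<s<N$. The equivalence
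\[
\|f\|_{F^s_{p,q}}\approx\|f\|_{F^{s,\wav}_{p,q}},\qquad f\in F^s_{p,q},
\]
holds

(i) for $p\le q$, if and only if there is no $g\in V_0$ with $s_q(g)\le s\le s_p(g)$;

(ii) for $q<p$, if and only if $s\notin\Sigma_p\cup\Sigma_q$.

\noindent In all the excluded cases it already fails on $C_c^\infty$.
\end{theorem}

\subsection{Tensor product wavelets}
For the systems most often used, only one exponent matters.

\begin{theorem}\label{thmT}
Start with a wavelet system of order $N$ on $\R$ with a single scaling function $\phi$, and let $\sigma(p)=s_p(\phi)$. For its tensor product system on $\R^d$, $d\ge1$, and admissible $(s,p,q)$, the equivalence \eqref{equiv} holds if and only if
\[
\begin{array}{ll}
s\ne\sigma(p),&\text{for }B^s_{p,q},\\[2pt]
s\notin[\sigma(q),\sigma(p)],&\text{for }F^s_{p,q}\text{ with }p\le q,\\[2pt]
s\notin\{\sigma(p),\sigma(q)\},&\text{for }F^s_{p,q}\text{ with }q<p.
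\end{array}
\]
\end{theorem}

\begin{Remarks}
(i) For the Daubechies wavelets with $N=2,4,10$ vanishing moments one has $\sigma(2)=1$, $\sigma(2)\approx1.78$ and $\sigma(2)\approx3.40$, respectively; see \cite{Vi92}. For instance, the coefficients of the last one give an equivalent norm on $H^s(\R^d)$ for every $0<s<10$ but one. The classical theory stops at $s\approx 3.40$.

(ii) For the Haar system $N=1$ and $\sigma(p)=1/p$. The equivalence on $B^{1/p}_{p,q}(\R)$, $1<p<\infty$, therefore fails for every $q$, even for test functions. This answers both questions in \cite[\S1.7.1]{GSU}. Theorem \ref{thmT} also gives the optimal Triebel--Lizorkin analogue asked for in \cite[\S1.7.2]{GSU}, and the extension of the norm equivalence to $\R^d$ raised in \cite[\S1.7.4]{GSU}.

(iii) The lack of symmetry in $p$ and $q$ is visible for the Sobolev spaces $H^s_p=F^s_{p,2}$, $1<p<\infty$, $0<s<1$. The Haar norm fails to be equivalent on the whole interval $1/2\le s\le1/p$ if $p\le2$. If $p>2$, it fails only at the two points $s=1/p$ and $s=1/2$.
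\end{Remarks}

\subsection{Recognizing smooth functions}
In \eqref{equiv} the function is assumed to belong to the space. Some such assumption is needed, since a scaling function has finite coefficient norm for every $s$. But it can be weakened considerably.

\begin{theorem}\label{thmR}
Let $0<p,q\le\infty$ and $\tau_p<t<s<N$, and assume that $[t,s]\cap\Sigma_p=\emptyset$. If $f\in B^t_{p,\infty}$ and $\|f\|_{B^{s,\wav}_{p,q}}<\infty$, then $f\in B^s_{p,q}$.
\end{theorem}

Thus a function which is only slightly smoother than a Daubechies scaling function has its Besov regularity measured correctly by that wavelet, at all orders below $N$. In general, if the critical exponent $s^*=\sup\{t:f\in B^t_{p,\infty}\}$ lies in $(\tau_p,N)\setminus\Sigma_p$, then
\[
s^*=\liminf_{j\to\infty}\big(-j^{-1}\log_2\|W_jf\|_p\big).
\]

\subsection{Further directions}
We do not treat parameters outside \eqref{adm}, in particular the endpoint $s=N$, which is studied for the Haar system in \cite{GSU}. Compact support of the generators is used in an essential way, so systems such as the Battle--Lemari\'e wavelets would need another argument. It would also be of interest to know when the coefficient map in \eqref{equiv} has a bounded linear left inverse.

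\subsection{Structure of the paper}
In \S\ref{sec:prelim} we collect estimates for local polynomial oscillations.

In \S\ref{sec:tree} we study linear recursions along the tree of dyadic cubes. The absorption argument used there has its prototype in the scalar bootstrapping lemma of \cite[\S7]{GSU}.

In \S\ref{sec:suff} we show that the local parts of the functions $P_jf$, taken modulo polynomials, satisfy such a recursion, with the wavelet coefficients as the forcing term. We split the recursion into a contracting, an expanding and a neutral part. Under the hypotheses of Theorems \ref{thmB} and \ref{thmF}, the neutral part on a cube is controlled by the expanding part on neighboring cubes. This gives sufficiency.

In \S\ref{sec:weights} we prove necessity in Theorem \ref{thmB}, together with Theorem \ref{thmR}. In \S\ref{sec:necF} we prove necessity in Theorem \ref{thmF}, and in \S\ref{sec:tensor} we prove Theorem \ref{thmT}.

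\section{Preliminaries on function spaces and wavelet bases}\label{sec:prelim}

\subsection{Notation}
Let $\cD_j=\{Q_{j,\mu}:\mu\in\Z^d\}$, and let $\E_j$ be the associated averaging operator. A sequence $(u_j)$ is \emph{adapted} if $u_j$ is constant on each cube of $\cD_j$. Fix $R\ge1$ such that all generators and their duals are supported in $[-R,R]^d$, and put
\[
Q^*_{j,\mu}=2^{-j}(\mu+[-R,R+1]^d).
\]
Let $V_j=\{g(2^j\cdot):g\in V_0\}$. By (W1) and (W2) the coefficients of an element of $V_0$ are unique, $P_j$ is a projection onto $V_j$, and $V_j\subset V_{j+1}$. Moreover
\begin{equation}\label{V0}
\inn g{\tilde\psi_{j,\mu}}=0\qquad\text{for }g\in V_0,\ j\ge0.
\end{equation}
By (W3) this applies to $g\in\cP_N$. The kernel of $P_j$ is $O(2^{jd})$, is supported where $|x-y|\lc2^{-j}$, and reproduces constants. Hence $P_jf\to f$ in $L_1^\loc$.

We use freely the standard embeddings of $B$- and $F$-spaces \cite{Tr83}. They give
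\begin{equation}\label{cont}
s_{r_2}(g)\le s_{r_1}(g)\le s_{r_2}(g)+d(1/r_1-1/r_2),\qquad r_1\le r_2.
\end{equation}
With $\theta=\min\{1,p,q\}$, the quasi-norm of $a^s_{p,q}$ satisfies the $\theta$-triangle inequality, and so
\begin{equation}\label{crude}
\sup_j2^{js}\|u_j\|_p\le\|u\|_{a^s_{p,q}}\le\Big(\sum_j\big(2^{js}\|u_j\|_p\big)^\theta\Big)^{1/\theta}.
\end{equation}

\subsection{Maximal functions}
Let $M$ be the Hardy--Littlewood maximal operator over cubes, and let $M_\rho u=(M|u|^\rho)^{1/\rho}$. Given admissible $(s,p,q)$, fix $0<\rho<\min\{1,p\}$, with $\rho<q$ in the $F$-case, such that $s>d(1/\rho-1)$. Put
\[
\delta=\min\{N-s,\ s-d(1/\rho-1)\}>0,\qquad\lambda_\ell=2^{\ell s-\delta|\ell|}.
\]
If $u\ge0$ is constant on the cubes of $\cD_k$ and $j\le k$, then
\begin{equation}\label{avg}
\sup_{|y-x|\le C2^{-k}}u(y)\lc M_\rho u(x),\qquad 2^{jd}\int_{|y-x|\le C2^{-j}}u\lc\lambda_{k-j}M_\rho u(x).
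\end{equation}
For the second inequality, use $\sum u_Q\le(\sum u_Q^\rho)^{1/\rho}$ for the values $u_Q$ on the cubes $Q\in\cD_k$ meeting the ball. This gives the factor $2^{(k-j)d(1/\rho-1)}\le\lambda_{k-j}$. The scalar and the Fefferman--Stein maximal inequalities yield, for every $\delta'>0$,
\begin{equation}\label{FS}
\Big\|\Big(\sum_k2^{(k-j)s-\delta'|k-j|}M_\rho u_k\Big)_j\Big\|_{a^s_{p,q}}\lc\|u\|_{a^s_{p,q}}.
\end{equation}

\subsection{Local means and oscillations}
Fix a real radial $\eta\in C_c^\infty$, supported in $|x|\le1/24$, with integral $1$ and vanishing moments of orders $1,\dots,dN$. Let $\beta_0=\eta$, $\beta=\eta-2^{-d}\eta(\cdot/2)$, and $\beta_k=2^{kd}\beta(2^k\cdot)$ for $k\ge1$. Put $L_kf=\beta_k*f$. Then $\sum_kL_kf=f$ in $L_1^\loc$, and $\beta$ annihilates all polynomials of degree at most $dN$. By analyticity $\widehat\beta$ has no zeros in a punctured neighborhood of the origin. The characterization by local means \cite{Ry99} therefore gives
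\begin{equation}\label{lm}
\|f\|_{A^s_{p,q}}\approx\|(L_kf)\|_{a^s_{p,q}},\qquad f\in\mathcal S',\ s<N.
\end{equation}
For $x\in Q\in\cD_j$ define
\[
\Omega_0f(x)=\int_{Q^*}|f|,\qquad\Omega_jf(x)=\inf_{\pi\in\cP_N}2^{jd}\int_{Q^*}|f-\pi|\quad(j\ge1).
\]
For fixed $j$ and $x$, both $W_jf(x)$ and $\Omega_jf(x)$ are continuous seminorms on $L_1^\loc$. By the moment conditions,
\begin{equation}\label{dom}
W_jf\lc\Omega_jf,\qquad|\partial^\nu L_kf|\lc2^{k|\nu|}\Omega_kf\quad(|\nu|\le N).
\end{equation}

\begin{lemma}\label{point}
Let $j,k\ge0$ and $x\in Q\in\cD_j$, and let $u\ge0$ be constant on the cubes of $\cD_k$. If $h$ is smooth and $|\partial^\nu h|\le2^{k|\nu|}u$ on $Q^*$ for $|\nu|\le N$, then
\[
\Omega_jh(x)\lc\lambda_{k-j}M_\rho u(x).
\]
\end{lemma}

\begin{proof}
For $j\le k$ take $\pi=0$ and use \eqref{avg}. For $j>k$ take the Taylor polynomial of $h$ at $x$. This gives $\Omega_jh(x)\lc2^{(k-j)N}\sup_{Q^*}u$, and $2^{(k-j)N}\le\lambda_{k-j}$.
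\end{proof}

The next statement is a form of the classical characterization by oscillations \cite[\S3.5]{Tr92}.

\begin{proposition}\label{osc}
Let $(s,p,q)$ be admissible. For $f\in L_1^\loc$,
\[
\|Wf\|_{a^s_{p,q}}\lc\|\Omega f\|_{a^s_{p,q}}\approx\|f\|_{A^s_{p,q}}.
\]
If $u$ is adapted, $|\partial^\nu h_k|\le2^{k|\nu|}u_k$ for $|\nu|\le N$, and $\sum h_k$ converges in $L_1^\loc$, then
\begin{equation}\label{sum}
\Big\|\sum_kh_k\Big\|_{A^s_{p,q}}\lc\|u\|_{a^s_{p,q}}.
\end{equation}
\end{proposition}

\begin{proof}
If $\Omega_0f\in L_p$ then $f\in\mathcal S'$. So \eqref{lm} and \eqref{dom} bound $\|f\|_{A^s_{p,q}}$ and $\|Wf\|_{a^s_{p,q}}$ by $\|\Omega f\|_{a^s_{p,q}}$. Lemma \ref{point} and \eqref{FS} give $\|\Omega(\sum h_k)\|_{a^s_{p,q}}\lc\|u\|_{a^s_{p,q}}$, and hence \eqref{sum}.

For $f\in A^s_{p,q}$ apply the last estimate to the Littlewood--Paley pieces $h_k$ of $f$, whose sum converges in $L_{\max\{1,p\}}$. On $Q\in\cD_k$ take $u_k=\max_{|\nu|\le N}2^{-k|\nu|}\sup_Q|\partial^\nu h_k|$. This is dominated by the Peetre maximal function of $h_k$. Hence $\|u\|_{a^s_{p,q}}\lc\|f\|_{A^s_{p,q}}$, by \cite[\S\S1.3.1, 2.3.6]{Tr83}.
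\end{proof}

\subsection{Localization}

\begin{lemma}\label{local}
Let $g\in L_1^\loc$ and $\tau_r<t<N$. Then $\chi g\in B^t_{r,\infty}$ for all $\chi\in C_c^\infty$ if and only if $\sup_j2^{jt}\|\Omega_jg\|_{L_r(Q)}<\infty$ for all $Q\in\cD_0$.
\end{lemma}

\begin{proof}
For one direction take $\chi=1$ on $Q^*$ and use Proposition \ref{osc}. For the other apply \eqref{sum} with $h_k=\chi L_kg$ and $u_k=C\one_U\Omega_kg$, where $U\supset\supp\chi$ is a finite union of cubes of $\cD_0$.
\end{proof}

Cutting off an element of $V_0$ destroys \eqref{V0}. However, the new coefficients decay faster than the smoothness of the function would suggest.

\begin{lemma}\label{cutoff}
Let $\tau_r<s<N$. There is $\kappa>0$ such that, whenever $g\in V_0$, $s_r(g)\ge s$ and $\chi\in C_c^\infty$,
\[
\|W_j(\chi g)\|_r\le C(\chi,g)\,2^{-j(s+\kappa)}.
\]
\end{lemma}

\begin{proof}
Take $\rho,\delta$ corresponding to $B^s_{r,\infty}$, and let $\kappa=\frac14\min\{1,\delta\}$. Let $j\ge1$ and $x\in Q\in\cD_j$. By \eqref{V0},
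\[
W_j(\chi g)(x)=W_j\big((\chi-\chi(x))g\big)(x)\lc\sum_k\Omega_j\big((\chi-\chi(x))L_kg\big)(x).
\]
Let $U$ be a finite union of cubes of $\cD_0$ containing every $Q^*$ which meets $\supp\chi$. By Leibniz' rule and \eqref{dom}, the function $(\chi-\chi(x))L_kg$ satisfies the hypothesis of Lemma \ref{point} on $Q^*$ with $u=C2^{-\min\{j,k\}}\one_U\Omega_kg$. By Lemma \ref{local}, $\|\one_U\Omega_kg\|_r\lc2^{-k(s-\kappa)}$. So the $k$-th term has $L_r$ quasi-norm at most a constant times
\[
2^{-js}\,2^{-\min\{j,k\}}\,2^{-\delta|j-k|}\,2^{k\kappa}\le2^{-j(s+\kappa)}\,2^{-\delta|j-k|/2}.
\]
It remains to sum in $k$.
\end{proof}

\section{Bootstrapping on the dyadic tree}\label{sec:tree}

Let $X$ be a finite dimensional normed space, and let $S_e$, $e\in\{0,1\}^d$, be linear operators on $X$. For an adapted $X$-valued sequence $v$ define $Tv$ by $(Tv)_0=0$ and
\[
(Tv)_{j+1}(x)=S_ev_j(x),\qquad x\in Q_{j+1,2\mu+e}.
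\]
The operator $T$ is bounded on every $a^s_{p,q}$. We look for lower bounds for $I-T$.

\subsection{Growth rates}
For $0<r\le\infty$ and $\xi\in X$ put $m_{0,r}(\xi)=|\xi|$ and
\[
m_{n,r}(\xi)=\Big(2^{-nd}\sum_{e_1,\dots,e_n}|S_{e_n}\cdots S_{e_1}\xi|^r\Big)^{1/r},\qquad
\gamma_r(\xi)=\liminf_{n\to\infty}\frac{-\log_2m_{n,r}(\xi)}n,
\]
with a maximum if $r=\infty$. Such products and their means are the standard tool for computing the regularity of refinable functions \cite{DL92,Ji95}. Here we also need lower bounds which are uniform in $\xi$. Observe that
\begin{equation}\label{cond}
\big(\E_j|(T^nv)_{j+n}|^r\big)^{1/r}=m_{n,r}(v_j),
\end{equation}
and that
\begin{equation}\label{mono}
m_{n,r_1}\le m_{n,r_2}\le2^{nd(1/r_1-1/r_2)}m_{n,r_1},\qquad r_1\le r_2.
\end{equation}
Fix $s\in\R$. We call the family $(S_e)$ \emph{$r$-contracting} if $m_{n,r}(\xi)\le C2^{-nt}|\xi|$ for some $t>s$ and all $n,\xi$. We call it \emph{$r$-expanding} if $m_{n,r}(\xi)\ge c2^{-nt}|\xi|$ for some $t<s$, some $c>0$ and all $n,\xi$.

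\begin{lemma}\label{split}
(i) The sets $\{\gamma_r>s\}$ and $\{\gamma_r\ge s\}$ are subspaces invariant under all $S_e$. The function $\gamma_r$ takes at most $\dim X$ values on $X\setminus\{0\}$.

(ii) The restriction of $(S_e)$ to $\{\gamma_r>s\}$ is $r$-contracting.

(iii) The family induced on $X/\{\gamma_r\ge s\}$ is $r$-expanding.
\end{lemma}

\begin{proof}
We have $\gamma_r(\xi+\xi')\ge\min\{\gamma_r(\xi),\gamma_r(\xi')\}$, and $m_{n,r}(S_e\xi)\le2^{d/r}m_{n+1,r}(\xi)$. This gives (i). Part (ii) follows by expanding $\xi$ in a basis of the subspace.

For (iii) write $X^0=\{\gamma_r\ge s\}$, and mark with a bar the objects belonging to the quotient $\bar X$. Identify $\bar X$ with a complement of $X^0$, so that $S_e=\bar S_e+C_e$ on $\bar X$, with $C_e:\bar X\to X^0$. For $\xi\in\bar X$,
\[
S_{e_n}\cdots S_{e_1}\xi=\bar S_{e_n}\cdots\bar S_{e_1}\xi+\sum_{i=1}^nS_{e_n}\cdots S_{e_{i+1}}C_{e_i}\bar S_{e_{i-1}}\cdots\bar S_{e_1}\xi.
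\]
Suppose that $\bar\gamma_r(\xi)\ge s$. Then, for any $t<s$, each of the $n+1$ terms has $L_r$-mean $O(2^{-nt})$. Hence $\xi\in X^0$, that is, $\xi=0$. By (i) applied to $\bar X$, there is therefore $t<s$ with $\bar\gamma_r(\xi)<t$ for all $\xi\ne0$.

By compactness of the unit sphere there is $n_0$ such that
\[
\max_{1\le n\le n_0}2^{nt}\bar m_{n,r}(\xi)\ge|\xi|,\qquad\xi\in\bar X.
\]
As in the construction of adapted norms in hyperbolic dynamics, put
\[
|\xi|_*=\max_{0\le n<n_0}2^{nt}\bar m_{n,r}(\xi)\approx|\xi|.
\]
The $L_r$-mean over $e$ of $\bar m_{n,r}(\bar S_e\xi)$ equals $\bar m_{n+1,r}(\xi)$. So the $L_r$-mean of $|\bar S_e\xi|_*$ is at least
\[
2^{-t}\max_{1\le n\le n_0}2^{nt}\bar m_{n,r}(\xi)\ge2^{-t}|\xi|_*.
\]
Iterating, we get $\bar m_{n,r}(\xi)\gtrsim2^{-nt}|\xi|$.
\end{proof}

\subsection{Two inequalities for conditional expectations}
The following are versions of the concavity and Rosenthal inequalities in \cite[\S\S20--21]{Bu73}. We include the proofs, since the dependence on $n$ matters.

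\begin{lemma}\label{mart}
Let $z_j\ge0$ be constant on the cubes of $\cD_{j+n}$. Put $Z=\sum_jz_j$ and $H=\sum_j\E_jz_j$.

(i) If $0<r\le1$ then $\|Z\|_r\le r^{-1}\|H\|_r$.

(ii) If $1<r<\infty$ and $Z\in L_r$ then $\|Z\|_r\le C_r\|H\|_r+C_r\,n\big(\sum_j\|z_j\|_r^r\big)^{1/r}$.
\end{lemma}

\begin{proof}
Let $Z_j$ and $H_j$ be the partial sums, taken to be zero for $j<0$.

(i) We have $Z\le H^{1-r}\sum_jz_jH_j^{r-1}$, where terms with $H_j=0$ are omitted, since then $z_j=0$. As $H_j$ is constant on the cubes of $\cD_j$,
\[
\int\sum_jz_jH_j^{r-1}=\int\sum_j(H_j-H_{j-1})H_j^{r-1}\le r^{-1}\int H^r.
\]
H\"older's inequality gives $\int Z^r\le r^{-r}\int H^r$.

(ii) We have
\[
Z^r\le r\sum_jz_jZ_j^{r-1}\le C_r\sum_jz_jZ_{j-n}^{r-1}+C_r\sum_j(z_{j-n+1}+\dots+z_j)^r.
\]
The function $Z_{j-n}$ is constant on the cubes of $\cD_j$. So the first sum on the right has integral at most $\int HZ^{r-1}\le\|H\|_r\|Z\|_r^{r-1}$. The second has integral at most $n^r\sum_j\|z_j\|_r^r$. Young's inequality finishes the proof.
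\end{proof}

\subsection{Lower bounds for $I-T$}

\begin{proposition}\label{tree}
Let $v\in a^s_{p,q}$ be adapted, and let $w=(I-T)v$. The inequality $\|v\|_{a^s_{p,q}}\lc\|w\|_{a^s_{p,q}}$ holds in each of the following cases:

(i) $a=b$, and the family is $p$-contracting or $p$-expanding;

(ii) $a=f$, and the family is $\min\{p,q\}$-expanding;

(iii) $a=f$, $p\le q$, and the family is $q$-contracting.

\noindent If $q<p<\infty$ and the family is $q$-contracting, then
\begin{equation}\label{ros}
\|v\|_{f^s_{p,q}}\lc\|w\|_{f^s_{p,q}}+\|v\|_{b^s_{p,p}}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the quasi-norm of $a^s_{p,q}$. Since $v-T^nv=\sum_{i<n}T^iw$, we have $\|v-T^nv\|\le C_n\|w\|$. Therefore
\begin{equation}\label{absorb}
\|v\|\le C\|T^nv\|+C_n\|w\|,\qquad\|T^nv\|\le C\|v\|+C_n\|w\|.
\end{equation}
Here and below $C$ and $c$ do not depend on $n$. Since $\|v\|<\infty$, it suffices to prove one of the estimates
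\begin{align}
\|T^nv\|&\le C2^{n(s-t)}\|v\|\quad\text{for some }t>s,\label{small}\\
\|T^nv\|&\ge c\,2^{n(s-t)}\|v\|\quad\text{for some }t<s,\label{large}
\end{align}
and then to take $n$ large in \eqref{absorb}.

In case (i), one of these follows at once from \eqref{cond} with $r=p$.

In case (ii), \eqref{mono} shows that the family is also $r$-expanding for some $r<\min\{p,q\}$. By \eqref{cond}, $2^{-nt}|v_j|\le CM_r\big(|(T^nv)_{j+n}|\big)$ with $t<s$. The Fefferman--Stein inequality gives \eqref{large}.

In case (iii) with $q=\infty$ we have $|(T^nv)_{j+n}|\le C2^{-nt}|v_j|$ pointwise, which gives \eqref{small}. If $q<\infty$, put $z_j=|2^{(j+n)s}(T^nv)_{j+n}|^q$. Then
\[
\E_jz_j\le C2^{n(s-t)q}|2^{js}v_j|^q,
\]
and Lemma \ref{mart}(i) with $r=p/q$ gives \eqref{small}.

If $q<p$, use the same $z_j$ and Lemma \ref{mart}(ii). We obtain
\[
\|T^nv\|\le C2^{n(s-t)}\|v\|+C_n\|v\|_{b^s_{p,p}},
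\]
and \eqref{ros} follows from \eqref{absorb}.
\end{proof}

\section{Norm equivalences: Sufficiency in Theorems \ref{thmB} and \ref{thmF}}\label{sec:suff}

\subsection{The recursion}
Let $X$ be the space of restrictions to $Q^*_{0,0}$ of elements of $V_0$, taken modulo $\cP_N$, with the quotient $L_1$ norm. It is finite dimensional. For $g\in V_0$ let $\xi_\mu(g)\in X$ be the class of $g(\cdot+\mu)$. Since $V_0\subset V_1$ and $\frac12(Q^*_{0,0}+e)\subset Q^*_{0,0}$, the formula
\[
S_e[g]=\big[g\big(\tfrac{\cdot+e}2\big)\big]
\]
defines linear operators on $X$. To $f\in L_1^\loc$ we attach the adapted sequence $v=v(f)$ given by
\[
v_j(x)=\xi_\mu\big((P_jf)(2^{-j}\cdot)\big),\qquad x\in Q_{j,\mu}.
\]
Then $|v_j|=\Omega_j(P_jf)$ for $j\ge1$. On $Q_{j+1,\mu}$, the vector $v_{j+1}-(Tv)_{j+1}$ equals
\begin{equation}\label{force}
\xi_\mu\big((P_{j+1}f-P_jf)(2^{-j-1}\cdot)\big).
\end{equation}

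\begin{lemma}\label{model}
For admissible $(s,p,q)$ and $v=v(f)$,
\begin{gather*}
\|(I-T)v\|_{a^s_{p,q}}\lc\|Wf\|_{a^s_{p,q}},\\
\|v\|_{a^s_{p,q}}\lc\|f\|_{A^s_{p,q}}\lc\|v\|_{a^s_{p,q}}+\|Wf\|_{a^s_{p,q}}.
\end{gather*}
\end{lemma}

\begin{proof}
By (W2), $|(P_{k+1}f-P_kf)(y)|\lc\sup_{|z-y|\le C2^{-k}}W_kf(z)$. The function $P_0f$ obeys the same bound with $k=0$. The first assertion follows from \eqref{force}, \eqref{avg} and \eqref{FS}.

Next, for $x\in Q\in\cD_j$, summing over $k\ge j$ and using \eqref{avg} gives
\[
E_j(x):=2^{jd}\int_{Q^*}|f-P_jf|\lc\sum_{k\ge j}\lambda_{k-j}M_\rho(W_kf)(x).
\]
So $\|E\|_{a^s_{p,q}}\lc\|Wf\|_{a^s_{p,q}}$. We have $\big|\Omega_jf-|v_j|\big|\le E_j$ for $j\ge1$, and $\Omega_0f+|v_0|\lc M_\rho(W_0f)+E_0$. Now apply Proposition \ref{osc}.
\end{proof}

\subsection{Smoothness in the scaling space}

\begin{lemma}\label{dict}
Let $g\in V_0$ and $\tau_r<s<N$. Then $s_r(g)>s$ if and only if $\gamma_r(\xi_\mu(g))>s$ for all $\mu$. The same holds with $\ge$ in place of $>$. In particular, $\Sigma_r\cap(\tau_r,N)$ has at most $\dim X$ elements.
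\end{lemma}

\begin{proof}
For $f=g$ the vectors \eqref{force} vanish. Hence
\[
\|\Omega_ng\|_{L_r(Q_{0,\mu})}=m_{n,r}(\xi_\mu(g)),\qquad n\ge1.
\]
Let $\gamma=\min_\mu\gamma_r(\xi_\mu(g))$. The minimum exists by Lemma \ref{split}(i). By Lemma \ref{local}, for $t\in(\tau_r,N)$, the inequality $t<s_r(g)$ implies $t\le\gamma$, and $t<\gamma$ implies $t\le s_r(g)$. The assertions follow.
\end{proof}

The next lemma turns a qualitative statement about $V_0$ into a local estimate. It is the elementary part of the duality between linear difference equations and their solution spaces; cf.\ \cite{Ob90}.

\begin{lemma}\label{dual}
Let $X^-\subset X^0$ be subspaces of $X$. Suppose that every $g\in V_0$ with $\xi_\mu(g)\in X^0$ for all $\mu$ satisfies $\xi_0(g)\in X^-$. Then there is $C$ such that
\[
\dist(\xi_0(g),X^-)\le C\sum_{|\mu|\le C}\dist(\xi_\mu(g),X^0),\qquad g\in V_0.
\]
\end{lemma}

\begin{proof}
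Let $\mathcal F$ be the space of linear functionals on $V_0$ which depend on finitely many of the coefficients $c_{\phi,\mu}$. The coefficients are arbitrary, so every linear functional on $\mathcal F$ is evaluation at some $g\in V_0$. Let $\mathcal F_0\subset\mathcal F$ be the linear span of the functionals $\ell\circ\xi_\mu$, where $\mu\in\Z^d$ and $\ell\in X^*$ vanishes on $X^0$.

Let $\ell'\in X^*$ vanish on $X^-$. If $\ell'\circ\xi_0\notin\mathcal F_0$, there would be $g\in V_0$ which is annihilated by $\mathcal F_0$ and has $\ell'(\xi_0(g))\ne0$. This contradicts the hypothesis. So $\ell'\circ\xi_0$ is a finite sum of functionals $\ell\circ\xi_\mu$ as above. Apply this to a basis of the annihilator of $X^-$.
\end{proof}

\subsection{Proof of sufficiency}\label{ssec:suff}
The finiteness assertion in Theorem \ref{thmB} is contained in Lemma \ref{dict}. We treat three cases, in this order:
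\[
\begin{array}{lll}
\text{(a)}&A=B,&(r_1,r_2)=(p,p);\\
\text{(b)}&A=F,\ p\le q,&(r_1,r_2)=(p,q);\\
\text{(c)}&A=F,\ q<p,&(r_1,r_2)=(q,q).
\end{array}
\]
In each case the hypothesis implies that no $g\in V_0$ satisfies $s_{r_2}(g)\le s\le s_{r_1}(g)$. Put
\[
X^0=\{\gamma_{r_1}\ge s\},\qquad X^-=\{\gamma_{r_2}>s\}.
\]
By \eqref{mono}, $X^-\subset X^0$. By Lemma \ref{dict}, these spaces satisfy the hypothesis of Lemma \ref{dual}.

Let $f\in A^s_{p,q}$, $v=v(f)$ and $w=(I-T)v$, and write $\|\cdot\|$ for the quasi-norm of $a^s_{p,q}$. By Lemma \ref{model} we know that $\|v\|<\infty$, and it suffices to show that $\|v\|\lc\|w\|$.

\emph{Step 1.} Let $\bar v,\bar w$ be the images of $v,w$ in $X/X^0$. They satisfy the recursion for the induced family, which is $r_1$-expanding by Lemma \ref{split}(iii). Proposition \ref{tree}(i) or (ii) gives
\[
\|\bar v\|\lc\|\bar w\|\le\|w\|.
\]

\emph{Step 2.} Fix a linear projection $\Pi$ of $X$ onto $X^-$, and write $v'=\Pi v$, $v''=v-v'$. Apply Lemma \ref{dual} to the functions $(P_jf)(2^{-j}(\cdot+\mu))\in V_0$. With \eqref{avg} this gives
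\[
|v_j''|\lc\dist(v_j,X^-)\lc M_\rho(|\bar v_j|).
\]
Hence $\|v''\|\lc\|\bar v\|\lc\|w\|$.

\emph{Step 3.} The sequence $v'$ takes values in $X^-$, where the family is $r_2$-contracting. Since $(I-T)v'=w-(I-T)v''$, Step 2 gives $\|(I-T)v'\|\lc\|w\|$. In cases (a) and (b), Proposition \ref{tree}(i) or (iii) yields $\|v'\|\lc\|w\|$, and we are done.

In case (c), \eqref{ros} yields $\|v'\|\lc\|w\|+\|v\|_{b^s_{p,p}}$. Now $f\in F^s_{p,q}\subset B^s_{p,p}$, and $s\notin\Sigma_p$ by hypothesis. So case (a) applies and gives
\[
\|v\|_{b^s_{p,p}}\lc\|w\|_{b^s_{p,p}}\le\|w\|_{f^s_{p,q}}.
\]
This completes the proof. \qed

\section{Slowly varying weights: Necessity in Theorem \ref{thmB}\\ and proof of Theorem \ref{thmR}}\label{sec:weights}

It is convenient to enlarge the coarsest term of the coefficient norm. Put $W_0^+f=\Omega_0f$ and $W_j^+f=W_jf$ for $j\ge1$. By \eqref{dom} and Proposition \ref{osc}, on any class of functions on which the equivalence \eqref{equiv} holds we have
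\begin{equation}\label{weak}
\|\Omega f\|_{a^s_{p,q}}\le C_0\|W^+f\|_{a^s_{p,q}}.
\end{equation}
We show that this inequality improves itself. The device is conjugation with a slowly varying exponential weight, as in the Agmon and Combes--Thomas estimates of spectral theory.

\begin{proposition}\label{improve}
Let $(s,p,q)$ be admissible and let $C_0>0$. There is $\eps_0>0$ with the following property. Suppose that $G\in B^t_{p,\infty}$ for all $t<s$, and that \eqref{weak} holds for all finite linear combinations of the functions $L_kG$.

(i) If $W^+G\in a^s_{p,q}$, then $G\in A^s_{p,q}$.

(ii) If $W^+G\in b^{s+\kappa}_{p,\infty}$ with $\kappa>0$, then $G\in B^{s+\eps}_{p,\infty}$ for $\eps=\min\{\eps_0,\kappa/2\}$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\delta/2$ and $J\ge0$. Let $\alpha_k$ be either $2^{-\eps\max\{k-J,0\}}$ or $2^{-\eps|k-J|}$. In both cases
\begin{equation}\label{slow}
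|\alpha_k-\alpha_j|\le\big(2^{\eps|j-k|}-1\big)\alpha_k\le\eps\,|j-k|\,2^{\delta|j-k|/2}\alpha_k.
\end{equation}
The numbers $\alpha_k2^{ks}\|\Omega_kG\|_p$ decay exponentially, so
\[
\Gamma:=\|(\alpha_k\Omega_kG)\|_{a^s_{p,q}}<\infty.
\]
Put $G^\alpha=\sum_k\alpha_kL_kG$. This series converges in $L_1^\loc$. By \eqref{dom}, \eqref{sum} and \eqref{crude} it also converges in $A^s_{p,q}$. So \eqref{weak} holds for $G^\alpha$.

Since $G^\alpha-\alpha_jG=\sum_k(\alpha_k-\alpha_j)L_kG$, Lemma \ref{point} and \eqref{slow} give
\[
D_j:=\Omega_j(G^\alpha-\alpha_jG)\lc\eps\sum_k|j-k|\,2^{\delta|j-k|/2}\lambda_{k-j}M_\rho(\alpha_k\Omega_kG).
\]
By \eqref{FS}, $\|D\|_{a^s_{p,q}}\lc\eps\Gamma$. Moreover
\[
\alpha_j\Omega_jG\le\Omega_jG^\alpha+D_j,\qquad W_j^+G^\alpha\le\alpha_jW_j^+G+CD_j.
\]
Inserting these in \eqref{weak}, we find
\[
\Gamma\le C_1\|(\alpha_jW_j^+G)\|_{a^s_{p,q}}+C_1\eps\,\Gamma,
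\]
where $C_1$ does not depend on $\eps$, $J$ or $G$. Let $\eps_0=\min\{\delta/2,1/(2C_1)\}$. For $\eps\le\eps_0$ we obtain
\begin{equation}\label{weighted}
\|(\alpha_j\Omega_jG)\|_{a^s_{p,q}}\le2C_1\|(\alpha_jW_j^+G)\|_{a^s_{p,q}}.
\end{equation}
For (i), use the first weight and let $J\to\infty$. For (ii), use the second. By \eqref{crude} and \eqref{weighted},
\[
2^{Js}\|\Omega_JG\|_p\lc\Big(\sum_j\big(2^{-\eps|j-J|}2^{-\kappa j}\big)^\theta\Big)^{1/\theta}\lc2^{-\eps J},
\]
uniformly in $J$. In both cases Proposition \ref{osc} concludes the proof.
\end{proof}

Put $U_0=[\frac14,\frac34]^d$. Any compactly supported $G$ can be moved into $[\frac13,\frac23]^d$ by a substitution $G\mapsto G(2^n\cdot-\mu)$, with $n\ge0$ and $\mu\in\Z^d$. This does not affect membership in any Besov space. For $j>n$ it merely dilates, translates and reindexes the functions $W_jG$. We call the result a \emph{normalization} of $G$.

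\begin{corollary}\label{necp}
Let $(s,p,q)$ be admissible and $s\in\Sigma_p$. There is no $C_0$ such that \eqref{weak} holds for all $f\in C_c^\infty$ supported in $U_0$. This is true both for $a=b$ and for $a=f$.
\end{corollary}

\begin{proof}
Suppose there is such a $C_0$, and let $g\in V_0$ satisfy $s_p(g)=s$. Given $\chi\in C_c^\infty$, let $G$ be a normalization of $\chi g$. Then $G\in B^t_{p,\infty}$ for all $t<s$, and the functions $L_kG$ are smooth and supported in $U_0$. By Lemma \ref{cutoff}, $W^+G\in b^{s+\kappa}_{p,\infty}$. Proposition \ref{improve}(ii) shows that $\chi g\in B^{s+\eps}_{p,\infty}$, with $\eps>0$ independent of $\chi$. This contradicts $s_p(g)=s$.
\end{proof}

This completes the proof of Theorem \ref{thmB}.

\begin{proof}[Proof of Theorem \ref{thmR}]
Let $t_*=\sup\{t'\le s:f\in B^{t'}_{p,\infty}\}$. Then $t_*\in[t,s]$, so $t_*\notin\Sigma_p$. By Theorem \ref{thmB}, \eqref{weak} holds on all of $B^{t_*}_{p,q}$. This space contains each $L_kf$, by \eqref{sum}. So Proposition \ref{improve} applies to $G=f$, with $t_*$ in place of $s$. Since $\Omega_0f\in L_p$, we have $W^+f\in b^s_{p,q}$. If $t_*<s$, part (ii) of the proposition contradicts the definition of $t_*$. So $t_*=s$, and part (i) gives $f\in B^s_{p,q}$.
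\end{proof}

\section{Necessary conditions for the $F$-spaces: Proof of Theorem \ref{thmF}}\label{sec:necF}

Throughout this section $(s,p,q)$ is admissible for the $F$-scale, and we assume that \eqref{weak} holds with $a=f$ for all test functions. By Corollary \ref{necp}, $s\notin\Sigma_p$. It remains to show that $s\notin\Sigma_q$, and that no $g\in V_0$ satisfies $s_q(g)<s<s_p(g)$.

\subsection{Independent copies}
We superpose copies of one function at widely separated scales. Superpositions over many scales are also behind the lower bounds for Haar projections in \cite{SU17}.

Fix $j_0\ge1$ such that, for $j\ge j_0$, every $Q^*_{j,\mu}$ which meets $U_0$ lies in $(0,1)^d$. For $h$ supported in $U_0$ put
\[
Y=\big\|(2^{js}\Omega_jh)_{j\ge j_0}\big\|_{\ell_q},\qquad Z=\big\|(2^{js}W_jh)_{j\ge j_0}\big\|_{\ell_q}.
\]
These functions vanish outside $[0,1)^d$. Let $x_1,x_2,\dots$ be independent random points, uniformly distributed in $[0,1)^d$.

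\begin{lemma}\label{iid}
Let $h\in B^t_{p,\infty}$ for some $t\in(s,N)$, with $\supp h\subset U_0$. Then for all $K\ge1$,
\[
\big\|(Y(x_i))_{i\le K}\big\|_{L_p(\ell_q)}\le C\big\|(Z(x_i))_{i\le K}\big\|_{L_p(\ell_q)}+CK^{1/q}\|h\|_1,
\]
where $C$ is independent of $h$ and $K$.
\end{lemma}

\begin{proof}
For $n\ge j_0$ define
\[
h_k=2^{-ks}\sum_{\mu:\,Q_{k,\mu}\subset[0,1)^d}h(2^k\cdot-\mu),\qquad f=\sum_{i=1}^Kh_{in}.
\]
The function $f$ is compactly supported and belongs to $B^t_{p,\infty}$. By \eqref{sum}, the test functions $\sum_{k\le m}L_kf$ converge to $f$ in $F^s_{p,q}$. So $f$ satisfies \eqref{weak}.

Let $\{x\}$ denote the coordinatewise fractional part. By the choice of $j_0$, for $j\ge k+j_0$,
\begin{equation}\label{copy}
2^{js}\Omega_jh_k(x)=2^{(j-k)s}\,\Omega_{j-k}h(\{2^kx\})\,\one_{[0,1)^d}(x),
\end{equation}
and the same identity holds for $W_j$. For $j<k+j_0$ we use the trivial bound
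\begin{equation}\label{low}
2^{js}\Omega_jh_k\lc2^{(j-k)s}\|h\|_1\one_U,
\end{equation}
where $U$ is a fixed cube. Split each of the sequences $\Omega h_{in}$ and $W^+h_{in}$ into three parts:
\[
j<in+j_0,\qquad in+j_0\le j\le(i+1)n,\qquad j>(i+1)n.
\]
By \eqref{low} and $s>0$, the sum over $i$ of the first parts has $f^s_{p,q}$ quasi-norm $O(K^{1/q}\|h\|_1)$, uniformly in $n$. By \eqref{copy} and \eqref{crude}, the sum of the third parts has quasi-norm at most $C(h,K)2^{-n(t-s)}$.

The middle parts occupy disjoint sets of levels $j$. Let $Y_n,Z_n$ be defined like $Y,Z$, but using only the levels $j_0\le j\le n$. By \eqref{copy}, the $\ell_q$ quasi-norm of the $i$-th middle part of $(2^{js}\Omega_jh_{in}(x))_j$ is $Y_n(\{2^{in}x\})$, for $x\in[0,1)^d$. This depends only on the binary digits of $x$ in positions $in+1,\dots,(i+1)n$. So these $K$ functions on $[0,1)^d$ have the same joint distribution as $Y_n(x_1),\dots,Y_n(x_K)$. The same holds for $Z_n$.

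Since $\Omega_j$ and $W_j^+$ are seminorms, \eqref{weak} for $f$ now gives
\begin{multline*}
\big\|(Y_n(x_i))_{i\le K}\big\|_{L_p(\ell_q)}\\
\le C\big\|(Z_n(x_i))_{i\le K}\big\|_{L_p(\ell_q)}+CK^{1/q}\|h\|_1+C(h,K)2^{-n(t-s)}.
\end{multline*}
Let $n\to\infty$ and use monotone convergence.
\end{proof}

\subsection{The case $s\in\Sigma_q$}
Let $h\in C_c^\infty$ be supported in $U_0$. Then $W_jh=O(2^{-jN})$, so $Z$ is bounded. By the strong law of large numbers,
\[
K^{-1/q}\big\|(Y(x_i))_{i\le K}\big\|_{\ell_q}\to\|Y\|_q\quad\text{almost surely},
\]
and likewise for $Z$. For $q=\infty$ this is the convergence of the running maximum to the essential supremum. Divide the inequality of Lemma \ref{iid} by $K^{1/q}$. Fatou's lemma on the left and bounded convergence on the right give
\[
\|Y\|_q\lc\|Z\|_q+\|h\|_1.
\]
For $j<j_0$ we have $\|\Omega_jh\|_q\lc\|h\|_1\le\|\Omega_0h\|_q$. Hence
\[
\|\Omega h\|_{b^s_{q,q}}\lc\|W^+h\|_{b^s_{q,q}}
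\]
for all such $h$. Corollary \ref{necp}, applied to $B^s_{q,q}$, shows that $s\notin\Sigma_q$.

\subsection{The case $s_q(g)<s<s_p(g)$}
Suppose that $g\in V_0$ satisfies these inequalities. Then $p<q$. By \eqref{cont} there is a largest $r\in[p,q]$ with $s_r(g)\ge s$, and $r<q$. Let $\kappa$ be given by Lemma \ref{cutoff} for this $r$. Choose
\[
r<r_1<r_2<q\quad\text{with}\quad d(1/r-1/r_2)<\kappa.
\]
Since $s_{r_1}(g)<s$, there is $\chi\in C_c^\infty$ with $\chi g\notin B^s_{r_1,\infty}$. Let $h$ be a normalization of $\chi g$. Lemma \ref{iid} applies to $h$, because $s<s_p(g)$.

The function $W_jh$ is constant on the cubes of $\cD_j$. Therefore
\[
2^{js}\|W_jh\|_{r_2}\le2^{js}2^{jd(1/r-1/r_2)}\|W_jh\|_r,
\]
and the right hand side decays exponentially by Lemma \ref{cutoff}. So $Z\in L_{r_2}$. Since $p\le r_2\le q$,
\[
\big\|(Z(x_i))_{i\le K}\big\|_{L_p(\ell_q)}\le\big\|(Z(x_i))_{i\le K}\big\|_{L_{r_2}(\ell_{r_2})}=K^{1/r_2}\|Z\|_{r_2}.
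\]
Lemma \ref{iid} now yields $\|\max_{i\le K}Y(x_i)\|_p\le C(h)K^{1/r_2}$ for all $K$.

Let $y>0$ be such that $\omega=|\{Y>y\}|>0$, and take $K=\lceil1/\omega\rceil$. Then $\max_{i\le K}Y(x_i)>y$ with probability at least $1-1/e$. Hence $y\lc\omega^{-1/r_2}$, with a constant independent of $y$. So $Y$ belongs to weak $L_{r_2}$ on the unit cube, and therefore to $L_{r_1}$. It follows that $\sup_j2^{js}\|\Omega_jh\|_{r_1}<\infty$. By Proposition \ref{osc}, $h\in B^s_{r_1,\infty}$, contrary to the choice of $\chi$.

Together with \S\ref{ssec:suff}, this proves Theorem \ref{thmF}. \qed

\section{Tensor product wavelets: Proof of Theorem \ref{thmT}}\label{sec:tensor}

We show that, in the relevant range, all elements of $V_0$ other than polynomials have the same smoothness. In one dimension this is closely related to Protasov's classification of the common invariant subspaces of the transition matrices \cite{Pr07}; see also \cite{CDR96}. The following argument avoids the refinement mask.

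\begin{lemma}\label{poly}
Let $d=1$ and $\Phi=\{\phi\}$, and let $\tau_p<t<N$ with $t\ge\sigma(p)$. Then
\[
\mathcal B=\{g\in V_0:s_p(g)>t\}
\]
is a finite dimensional space, and it consists of polynomials of degree less than $\dim\mathcal B$.
\end{lemma}

\begin{proof}
We have $\phi\notin\mathcal B$. By Lemma \ref{dict} there is $\ell\in X^*$ which vanishes on $\{\gamma_p>t\}$ but not on all the vectors $\xi_\mu(\phi)$. If $g=\sum_kc_k\phi(\cdot-k)$ belongs to $\mathcal B$, then
\[
0=\ell(\xi_\mu(g))=\sum_k\ell(\xi_{-k}(\phi))\,c_{k+\mu},\qquad\mu\in\Z.
\]
This is a nontrivial linear recurrence of finite order. So $\dim\mathcal B<\infty$.

The space $\mathcal B$ is invariant under integer translations and under the dilation $\Lambda g=g(\cdot/2)$. As $\Lambda$ is injective, it is a bijection of $\mathcal B$. Conjugating by powers of $\Lambda$, we see that $\mathcal B$ is invariant under translation by every dyadic rational. Being finite dimensional, $\mathcal B$ is closed in the space of distributions. Taking limits of difference quotients, we conclude that it is invariant under the derivative $\partial$.

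On $\mathcal B$ we have $\Lambda^{-1}\partial\Lambda=\frac12\partial$. So the finite spectrum of $\partial$ is invariant under division by $2$, and $\partial$ is nilpotent on $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
The tensor product system has the single scaling function $\phi^{\otimes d}$ and is again of order $N$. We use the same $R$ in dimensions $1$ and $d$. Let $g\in V_0(\R^d)$ be a function which is not a polynomial, for example $g=\phi^{\otimes d}$. Let $0<r\le\infty$ and $\tau_r<t<N$. We claim that
\begin{equation}\label{claim}
t<\sigma(r)\ \Longrightarrow\ s_r(g)\ge t,\qquad t\ge\sigma(r)\ \Longrightarrow\ s_r(g)\le t.
\end{equation}
It follows from \eqref{claim} that each $s\in(\tau_r,N)$ compares with $s_r(g)$ exactly as it compares with $\sigma(r)$. Polynomials have $s_r=\infty$. So Theorems \ref{thmB} and \ref{thmF} give the result.

To prove \eqref{claim}, note that all norms on $X$ are equivalent. Hence, in any dimension,
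\begin{equation}\label{sup}
\inf_{\pi\in\cP_N}\|G-\pi\|_{L_\infty(Q^*)}\lc\Omega_kG(x),\qquad G\in V_0,\ x\in Q\in\cD_k,\ k\ge1.
\end{equation}

Let $t<\sigma(r)$ and $x\in Q\in\cD_k$, $k\ge1$. Apply \eqref{sup} to $\phi$ in each variable. As $\phi$ is bounded, we obtain a product of $d$ polynomials which differs from $\phi^{\otimes d}$ on $Q^*$ by at most $C\sum_i\Omega_k\phi(x_i)$. This product is annihilated by $\beta_k$, so
\[
|L_k\phi^{\otimes d}(x)|\lc\sum_{i=1}^d\Omega_k\phi(x_i).
\]
The left hand side is supported in a fixed compact set. Hence $\|L_k\phi^{\otimes d}\|_r\lc2^{-kt}$, and $\phi^{\otimes d}\in B^t_{r,\infty}$ by \eqref{lm}. Locally $g$ is a finite combination of translates of $\phi^{\otimes d}$, so $s_r(g)\ge t$.

Now let $t\ge\sigma(r)$, and suppose that $s_r(g)>t$. Choose $t<t'<t''<\min\{N,s_r(g)\}$. Write $x=(x_1,x')$. Each slice $g(\cdot,x')$ lies in $V_0(\R)$. By \eqref{sup}, for almost every $x'$,
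\[
\Omega_k[g(\cdot,x')](x_1)\lc\Omega_kg(x_1,x'),\qquad k\ge1.
\]
By Lemma \ref{local}, the right hand side is $O(2^{-kt''})$ in $L_r$ of each unit cube. By Fubini's theorem and $t'<t''$, for almost every $x'$ and every unit interval $I$,
\[
\sup_k2^{kt'}\big\|\Omega_k[g(\cdot,x')]\big\|_{L_r(I)}<\infty.
\]
So almost every slice belongs to the space $\mathcal B$ of Lemma \ref{poly}, with $r$ in place of $p$. Hence $\partial_1^ng=0$ for $n=\dim\mathcal B$. The same holds in the other variables, and so $g$ is a polynomial. This contradiction proves \eqref{claim}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al93} B. K. Alpert, \emph{A class of bases in $L^2$ for the sparse representation of integral operators}, SIAM J. Math. Anal. 24 (1993), 246--262.

\bibitem{Bo69} S. V. Bo\v ckarev, \emph{On the coefficients of Fourier series in the Haar system}, Mat. Sb. 80(122) (1969), 97--116.

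\bibitem{Bu73} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{Co03} A. Cohen, \emph{Numerical Analysis of Wavelet Methods}, North-Holland, 2003.

\bibitem{CDR96} A. Cohen, I. Daubechies and A. Ron, \emph{How smooth is the smoothest function in a given refinable space?}, Appl. Comput. Harmon. Anal. 3 (1996), 87--89.

\bibitem{Da92} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem{DL92} I. Daubechies and J. C. Lagarias, \emph{Two-scale difference equations II. Local regularity, infinite products of matrices and fractals}, SIAM J. Math. Anal. 23 (1992), 1031--1079.

\bibitem{GSU} G. Garrig\'os, A. Seeger and T. Ullrich, \emph{Haar frame characterizations of Besov--Sobolev spaces and optimal embeddings into their dyadic counterparts}, J. Fourier Anal. Appl. 29 (2023); arXiv:2209.02630.

\bibitem{Go64} B. I. Golubov, \emph{On Fourier series of continuous functions with respect to a Haar system}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 1271--1296.

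\bibitem{Ha25} A. Haar, \emph{A Battle--Lemari\'e frame characterization of Besov and Triebel--Lizorkin spaces}, arXiv:2504.12783.

\bibitem{JK21} S. Jaffard and H. Krim, \emph{Regularity properties of Haar frames}, C. R. Math. Acad. Sci. Paris 359 (2021), 1107--1117.

\bibitem{Ji95} R.-Q. Jia, \emph{Subdivision schemes in $L_p$ spaces}, Adv. Comput. Math. 3 (1995), 309--341.

\bibitem{Me92} Y. Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.

\bibitem{Ob90} U. Oberst, \emph{Multidimensional constant linear systems}, Acta Appl. Math. 20 (1990), 1--175.

\bibitem{Pr07} V. Yu. Protasov, \emph{Spectral factorization of 2-block Toeplitz matrices and refinement equations}, St. Petersburg Math. J. 18 (2007), 607--646.

\bibitem{Ry99} V. S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{SU17} A. Seeger and T. Ullrich, \emph{Haar projection numbers and failure of unconditional convergence in Sobolev spaces}, Math. Z. 285 (2017), 91--119.

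\bibitem{Sr23} R. Srivastava, \emph{Orthogonal systems of spline wavelets as unconditional bases in Sobolev spaces}, Math. Nachr. 296 (2023); arXiv:2002.09980.

\bibitem{Tr83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Tr92} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{Tr06} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\bibitem{Vi92} L. F. Villemoes, \emph{Energy moments in time and frequency for two-scale difference equation solutions and wavelets}, SIAM J. Math. Anal. 23 (1992), 1519--1543.

\end{thebibliography}

\end{document}
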